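\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N_0}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Fvar}{\mathcal F}
\newcommand{\Uvar}{\mathcal U}
\newcommand{\Wvar}{\mathcal W}
\newcommand{\V}{\mathsf V}
\newcommand{\Mat}{\mathbf M}
\newcommand{\UT}{\mathbf{UT}}
\newcommand{\Syn}{\mathfrak S}

\begin{document}
\title[Max-plus matrix semirings: a short proof]
{A short proof of the Jiao--Yue theorem on max-plus matrix semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}
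\keywords{semiring, max-plus matrix, variety, identity, axiomatic rank,
subvariety interval}

\begin{abstract}
Let $S=(\N,\max,+)$, and let $\overline S$ be its extension by $-\infty$.
Jiao and Yue showed that the semirings $\Mat_n(S)$, and likewise the
semirings $\UT_n(\overline S)$, generate a strictly ascending chain of
varieties whose intervals have cardinality $2^{\aleph_0}$ and consist of
varieties of infinite axiomatic rank. We give a short, self-contained proof
of their theorem.

A pigeonhole argument separates the dimensions. Adding cycles of prime
length, in new variables, to any one separating inequality then produces a
continuum of varieties. Infinite axiomatic rank follows, for full and
triangular matrices at once, by repeating one closed walk and skipping
another. This last argument also applies to full matrices over
$\R\cup\{-\infty\}$, a case that the original proof leaves undecided.
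\end{abstract}

\maketitle

\section{Introduction and preliminaries}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is a set
with a semilattice operation $\oplus$ and an associative multiplication that
distributes over $\oplus$ from both sides. The signature has no constants.
We write $a\leq b$ for $a\oplus b=b$, and we read an inequality $u\leq v$
between terms as the identity $u\oplus v\approx v$. The variety generated by
an ai-semiring $A$ is denoted by $\V(A)$, and $[\Wvar,\Wvar']$ is the set of
varieties lying between $\Wvar$ and $\Wvar'$. A variety has \emph{infinite
axiomatic rank} if there is no $r$ such that its identities in at most $r$
variables define it. For the elementary facts of universal algebra, see
\cite{BS}.

Our coefficients come from the tropical semiring
$\T=(\R\cup\{-\infty\},\max,+)$ and its subalgebras
\[
 S=\N=\{0,1,2,\ldots\},\qquad \overline S=\N\cup\{-\infty\}.
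\]
For a subalgebra $D$ of $\T$, the $n\times n$ matrices over $D$ form an
ai-semiring $\Mat_n(D)$ under entrywise maximum and the product
$(MN)_{ij}=\max_k(M_{ik}+N_{kj})$. If $-\infty\in D$, those with $-\infty$
everywhere below the diagonal form a subalgebra $\UT_n(D)$. Set
\[
 \Fvar_n=\V(\Mat_n(S)),\qquad \Uvar_n=\V(\UT_n(\overline S)).
\]

That $S$ is nonfinitely based is a theorem of Aceto, \'Esik and
Ing\'olfsd\'ottir \cite{AEI}; see \cite[Section~4.1]{RJZL} for the signature
without constants, and \cite{SY} for the subvarieties of $\V(S)$. Jiao and
Yue \cite[Theorem~1.1]{JY} obtained the following result for matrices.

\begin{thm}\label{thm:main}
Let $1\leq n<m$.
\begin{enumerate}
\item $\Fvar_n\subsetneq\Fvar_m$ and $\Uvar_n\subsetneq\Uvar_m$.
\item The power set of the set of odd primes has a join-preserving order
embedding into $[\Fvar_n,\Fvar_{n+1}]$ and into $[\Uvar_n,\Uvar_{n+1}]$.
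\item Both $[\Fvar_n,\Fvar_m]$ and $[\Uvar_n,\Uvar_m]$ have cardinality
$2^{\aleph_0}$, and both contain a chain and an antichain of this cardinality.
\item All varieties in these intervals have infinite axiomatic rank. None of
them is finitely based, either absolutely or relative to the ai-semiring
axioms.
\end{enumerate}
\end{thm}

The proof of (i)--(iii) in \cite{JY} uses the Amitsur--Levitzki theorem, a
membership theorem for certain syntactic semirings, and a parity analysis of
maps between prime-cycle languages. The proof of (iv) uses divisor languages,
four auxiliary lemmas including a rank computation in a free abelian group,
and separate identities for full and triangular matrices.

Two changes shorten the argument. First, we keep the prime cycles apart from
the inequality that separates the dimensions. Any separating inequality will
then do, the cycles can be analysed in $S$ alone, and membership in the
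larger variety holds by definition. Second, for (iv) we use an inequality
whose left side repeats no variable. It is valid in all of $\Mat_n(\T)$, so
it covers both kinds of matrices, and its bounded-variable analysis only
counts occurrences of letters. No result of \cite{JY} or \cite{AEI} is
assumed.

Several ingredients are not new. The syntactic semiring is due to Pol\'ak
\cite{Polak}. From \cite{JY} we retain its use as a countermodel, the
dimension embeddings, the choice of directed prime cycles, and the comparison
of loop weights around a cycle. The exchange of two chosen words and the
restriction to single words in Proposition~\ref{pro:local} are adapted from
the proof of \cite[Theorem~6.6]{JY}. For $n=1$, our inequality
\eqref{eq:theta} is the cyclic identity of \cite{AEI}. The staircase in
Lemma~\ref{lem:strict} goes back to \cite{AL} and appears in this form in
\cite[Lemma~2.8]{JY}. Exchanging, repeating and deleting closed walks are
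standard devices; compare \cite[Remark~2.7]{JY} and \cite{IM}. Other
continua of semiring varieties have been built from independent families of
terms, for example in \cite{GRY}.

Section~\ref{sec:matrix} fixes notation and separates the dimensions, and
Section~\ref{sec:syntactic} recalls syntactic semirings.
Section~\ref{sec:intervals} treats the intervals.
Section~\ref{sec:rank} treats axiomatic rank and completes the proof of
Theorem~\ref{thm:main}. Two supplements are given in
Section~\ref{sec:domains}.

\section{Matrix embeddings and permutation identities}\label{sec:matrix}

This section describes how terms are evaluated in $S$ and in matrix
semirings, and then shows that both chains ascend strictly.

\subsection{Weightings and walks}
Let $X$ be a countably infinite set of variables, also called letters. Let
$X^*$ be the set of words over $X$, and $X^+$ the set of nonempty words.
Expanding products, we regard a \emph{term} as a nonempty finite subset of
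$X^+$, whose members are its \emph{summands}. Under union and elementwise
concatenation, the terms form the free ai-semiring on $X$. A
\emph{substitution} is an endomorphism of this semiring. Every identity is
equivalent to finitely many inequalities $w\leq v$ with $w$ a word.

A \emph{weighting} is a map $\alpha\colon X\to\N$. The weight of a word is
the sum of the weights of its letters, counted with multiplicity, and the
weight of a nonempty finite set of words is the largest weight of a member.
Thus $\alpha(u)$ is the value of the term $u$ in $S$ under $\alpha$. Suppose
that $u\approx v$ holds in $S$, that $a,b\in X^*$, and that $\varphi$ sends
each variable to a nonempty finite subset of $X^*$, which may contain the
empty word. Evaluating $u\approx v$ at $y\mapsto\alpha(\varphi(y))$ gives
\begin{equation}\label{eq:weights}
 \alpha(a\varphi(u)b)=\alpha(a\varphi(v)b)
 \qquad\text{for every weighting }\alpha.
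\end{equation}

Now assign a matrix $M_y\in\Mat_n(\T)$ to each variable $y$. A \emph{walk}
for a word $y_1\cdots y_\ell$ is a sequence $i_0,\ldots,i_\ell$ in
$\{1,\ldots,n\}$. Its \emph{steps} are the pairs $(i_{h-1},i_h)$, and its
weight is $\sum_h(M_{y_h})_{i_{h-1}i_h}$. The $(i,j)$ entry of the value of
the word is the largest weight of a walk from $i$ to $j$. Hence, to prove
$w\leq v$, it is enough to turn each walk of finite weight for $w$ into a
walk for a summand of $v$ with the same ends and no smaller weight.

\subsection{Separation of dimensions}
Duplicating the last row and column embeds $\Mat_n(S)$ in $\Mat_{n+1}(S)$,
since a repeated argument does not change a maximum. Appending a row and a
column of entries $-\infty$ embeds $\UT_n(\overline S)$ in
$\UT_{n+1}(\overline S)$. Therefore
\begin{equation}\label{eq:chains}
 \V(S)\subseteq\Fvar_n\subseteq\Fvar_{n+1},\qquad
 \V(S)\subseteq\Uvar_n\subseteq\Uvar_{n+1}\qquad(n\geq1).
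\end{equation}

\begin{lem}\label{lem:strict}
The inequality
\[
 y_1\cdots y_{2n}\leq\bigoplus_{\pi\ne\mathrm{id}}
 y_{\pi(1)}\cdots y_{\pi(2n)},
\]
where $\pi$ runs over the nonidentity permutations of $\{1,\ldots,2n\}$,
holds in $\Mat_n(\T)$. It holds neither in $\Mat_{n+1}(S)$ nor in
$\UT_{n+1}(\overline S)$.
\end{lem}
\begin{proof}
In dimension $n$, a walk $i_0,\ldots,i_{2n}$ visits some index three times,
and so contains two adjacent nonempty closed subwalks. Exchanging them,
together with the letters that they read, gives a walk with the same ends and
weight for a summand of the right side.

In dimension $n+1$, let $e_1,\ldots,e_{2n}$ be the positions
\[
 (1,1),\ (1,2),\ (2,2),\ (2,3),\ \ldots,\ (n,n),\ (n,n+1).
\]
Assign to $y_h$ the matrix with $1$ at $e_h$ and $0$ elsewhere, except for
$-\infty$ below the diagonal in the triangular case. The $(1,n+1)$ entry of
the left side is $2n$. A walk of weight $2n$ for
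$y_{\pi(1)}\cdots y_{\pi(2n)}$ must have the steps
$e_{\pi(1)},\ldots,e_{\pi(2n)}$. Its indices never decrease, so the
coordinate sums of its steps never decrease. The coordinate sum of $e_h$ is
$h+1$, whence $\pi=\mathrm{id}$. Thus the $(1,n+1)$ entry of the right side
is less than $2n$.
\end{proof}

\section{Syntactic semirings}\label{sec:syntactic}

Both families of countermodels come from the following construction
\cite{Polak}. Given $L\subseteq X^+$, call two terms $u,v$ equivalent if, for
all $a,b\in X^*$, the inclusions $aub\subseteq L$ and $avb\subseteq L$ are
both true or both false.

\begin{lem}\label{lem:syntactic}
This equivalence is a congruence. The quotient ai-semiring $\Syn(L)$
satisfies $u\approx v$ if and only if
\begin{equation}\label{eq:syntactic}
 a\varphi(u)b\subseteq L\quad\Longleftrightarrow\quad
 a\varphi(v)b\subseteq L
\end{equation}
for all $a,b\in X^*$ and all substitutions $\varphi$. In particular,
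$w\leq v$ fails in $\Syn(L)$ whenever $v\subseteq L$ and the word $w$ is not
in $L$.
\end{lem}
\begin{proof}
For terms $u$ and $s$, the set $a(u\oplus s)b$ is the union of $aub$ and
$asb$. The set $a(us)b$ is the union of the sets $au(tb)$ with $t\in s$, and
$a(su)b$ is the union of the sets $(at)ub$. A union lies in $L$ exactly when
all its members do, so the equivalence is a congruence. Assignments in the
quotient lift to substitutions, which gives \eqref{eq:syntactic}. For the
last assertion, take $a,b$ empty and $\varphi$ the identity map.
\end{proof}

\section{Prime cycles and subvariety intervals}\label{sec:intervals}

We show next that one strict inclusion already yields a continuum of
varieties. Matrices play no part in the argument.

\begin{thm}\label{thm:intervals}
Let $A$ be an ai-semiring with $S\in\V(A)$, and suppose that $A$ has a least
element $o$ with $o^2=o$. For every proper subvariety $\Wvar$ of $\V(A)$, the
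power set of the set of primes has a join-preserving order embedding into
$[\Wvar,\V(A)]$.
\end{thm}
\begin{proof}
Choose a word $w$ and a term $R$ such that $w\leq R$ holds in $\Wvar$ and
fails in $A$. Choose $k\geq2$ so that all summands of $R$ have length at most
$k$. For each prime $p$, take distinct variables $x_{p,i}$, $i\in\Z/p\Z$,
occurring in neither $w$ nor $R$, and put
\[
 C_p=\bigoplus_{i\in\Z/p\Z}x_{p,i}^k\,x_{p,i+1},\qquad
 L_p=\{t\in X^+:A\models t\leq R\oplus C_p\}.
\]
Let $\sigma_p$ be the inequality $w\leq R\oplus C_p$. It clearly holds in
$\Wvar$. We establish three properties of $\Syn(L_p)$.

\smallskip\noindent\textit{Step 1: $\Syn(L_p)\in\V(A)$.}
A term $u$ is contained in $L_p$ exactly when $A\models u\leq R\oplus C_p$.
Hence every identity of $A$ satisfies \eqref{eq:syntactic} for $L=L_p$.

\smallskip\noindent\textit{Step 2: $\sigma_p$ fails in $\Syn(L_p)$.}
Take an assignment in $A$ that refutes $w\leq R$, and give every $x_{p,i}$
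the value $o$. Then $C_p$ has the value $o$, so $\sigma_p$ is refuted too.
Thus $w\notin L_p$, while $R\oplus C_p\subseteq L_p$, and
Lemma~\ref{lem:syntactic} applies.

\smallskip\noindent\textit{Step 3: $\sigma_q$ holds in $\Syn(L_p)$ for each
prime $q\ne p$.}
Since $S\in\V(A)$, we have $\alpha(t)\leq\alpha(R\oplus C_p)$ for all
$t\in L_p$ and all weightings $\alpha$. Weighting every letter by $1$ shows
that the words of $L_p$ have length at most $k+1$.

We claim that if $y,z$ are letters, possibly equal, and $y^kz\in L_p$, then
$y^kz$ is a summand of $C_p$. Give $y$ weight $2$, give $z$ weight $1$ if
$z\ne y$, and give all other letters weight $0$. Then
$\alpha(y^kz)>2k\geq\alpha(R)$, so some summand $x^kx'$ of $C_p$ has weight
greater than $2k$. If $x\ne y$, this weight is at most $k+2\leq2k$. Hence
$x=y$. Now $x'$ has positive weight and differs from $x$, so $x'=z$, as
claimed.

Written as an identity, $\sigma_q$ contains $C_q$ on both sides. By
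\eqref{eq:syntactic}, it therefore suffices to show that
$a\varphi(C_q)b\subseteq L_p$ never happens. If it did, the length bound would
force $a,b$ to be empty and each $\varphi(x_{q,i})$ to consist of letters.
Pick $z_i\in\varphi(x_{q,i})$. By the claim, each $z_i^kz_{i+1}$ is a summand
of $C_p$. Thus $z_0=x_{p,j}$ for some $j$, and following the $q$ summands in
turn gives $z_0=x_{p,j+q}$. Hence $p$ divides $q$, a contradiction.

\smallskip
For a set $J$ of primes, let
\[
 \Wvar_J=\Wvar\vee\bigvee_{p\in J}\V(\Syn(L_p)).
\]
By Step~1, $J\mapsto\Wvar_J$ maps into $[\Wvar,\V(A)]$, and it visibly sends
unions to joins. By Steps~2 and~3, $\Wvar_J$ satisfies $\sigma_p$ exactly
when $p\notin J$. Consequently $\Wvar_J\subseteq\Wvar_K$ if and only if
$J\subseteq K$.
\end{proof}

\section{The finite basis problem for matrix semirings}\label{sec:rank}

In this section we find inequalities that hold in $\Mat_n(\T)$ but do not
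follow from the identities of $S$ in a bounded number of variables.

\subsection{Block inequalities}
Fix $n\geq1$ and $d\geq3$. Let $Y\subseteq X$ be the disjoint union of
\emph{blocks} $B_1,\ldots,B_d$ of $n$ letters each, with subscripts taken
modulo $d$. Let $b_i$ be a word containing each letter of $B_i$ once and no
other letters, and put $w=b_1\cdots b_d$. Let $Q$ be the sum of all words
obtained from $w$ as follows: for some $i$, replace a nonempty factor $f$ of
$b_i$ by $f^2$, and delete a nonempty factor of $b_{i+1}$. Consider
\begin{equation}\label{eq:theta}
 \theta_{n,d}:\qquad w\leq Q.
\end{equation}

\begin{lem}\label{lem:valid}
The inequality $\theta_{n,d}$ holds in $\Mat_n(\T)$.
\end{lem}
\begin{proof}
Take a walk of finite weight for $w$. The part that reads $b_i$ has $n$
steps, so it visits some index twice and contains a nonempty closed subwalk,
of weight $c_i$ say. We cannot have $c_1<c_2<\cdots<c_d<c_1$, so
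$c_i\geq c_{i+1}$ for some $i$. Run twice through the $i$th closed subwalk
and skip the $(i+1)$st. The result is a walk for a summand of $Q$, with the
same ends and no smaller weight.
\end{proof}

\subsection{The bounded-variable property}
Write $Y^*$ for the set of words over $Y$, and define
\begin{align*}
 \Gamma&=\{t\in Y^*:\alpha(t)\leq\alpha(Q)\text{ for every weighting }\alpha\},\\
 \Delta&=\{t\in\Gamma:t\text{ omits some letter of }Y\}.
\end{align*}
Both sets are closed under deleting occurrences of letters. Let $L_{n,d}$
consist of the words of $X^+$ that fall into $\Delta$ when their letters
outside $Y$ are erased. Then $Q\subseteq L_{n,d}$ and $w\notin L_{n,d}$, so
\begin{equation}\label{eq:fails}
 \Syn(L_{n,d})\not\models\theta_{n,d}.
\end{equation}
Call a letter \emph{repeated} in a word if it occurs there more than once.

\begin{lem}\label{lem:count}
Suppose that $x\in B_i$ is repeated in a word $t\in\Gamma$. Then $x$ occurs
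in $t$ exactly twice, $t$ omits a letter of $B_{i+1}$, and all repeated
letters of $t$ belong to $B_i$.
\end{lem}
\begin{proof}
Give $x$ weight $n+1$, the letters of $B_{i+1}$ weight $1$, and the rest
weight $0$. A summand of $Q$ weighs at most $2(n+1)+(n-1)$ if it repeats $x$,
and at most $(n+1)+2n$ otherwise. So $t$ weighs at most $3n+1$. It follows
that $x$ occurs exactly twice, and that the letters of $B_{i+1}$ occur at most
$n-1$ times in all. For $x'\in Y\setminus B_i$, give $x$ and $x'$ weight $1$
and the rest weight $0$. Then $Q$ weighs at most $3$, so $x'$ is not repeated
in $t$.
\end{proof}

In particular, a word of $\Gamma\setminus\Delta$ contains each letter of $Y$
exactly once.

\begin{pro}\label{pro:local}
Every identity of $S$ in fewer than $d$ variables holds in $\Syn(L_{n,d})$.
\end{pro}
\begin{proof}
Let $u\approx v$ be such an identity. By symmetry, it is enough to prove the
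forward implication in \eqref{eq:syntactic}. Erase the letters outside $Y$
from $a$, $b$ and the sets $\varphi(y)$, which may now contain the empty word.
We are then given $a\varphi(u)b\subseteq\Delta$ and must show
$a\varphi(v)b\subseteq\Delta$. By \eqref{eq:weights},
$a\varphi(v)b\subseteq\Gamma$. So suppose that $v$ has a summand
$y_1\cdots y_\ell$ such that
\[
 t=ap_1\cdots p_\ell b,\qquad p_j\in\varphi(y_j),
\]
contains each letter of $Y$ exactly once. We derive a contradiction.

\smallskip\noindent\textit{Step 1: if $p_j$ is nonempty, then $y_j$ occurs
only once in $y_1\cdots y_\ell$.}
Suppose that $y_j=y_k$ with $j\ne k$. Replacing $p_k$ by $p_j$ in $t$ gives a
word of $a\varphi(v)b\subseteq\Gamma$. Its repeated letters are those of
$p_j$, and its omitted letters are those of $p_k$. By Lemma~\ref{lem:count},
$p_j$ lies within one block $B_i$, and $p_k$ meets $B_{i+1}$. In particular,
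$p_k$ is nonempty. The opposite replacement now shows that $p_k$ lies within
one block, necessarily $B_{i+1}$, and that $p_j$ meets $B_{i+2}$. This is
impossible, since $d\geq3$.

\smallskip\noindent\textit{Step 2: a weighting that violates
\eqref{eq:weights}.}
By Step~1, we may define $\psi(y_j)=p_j$ for all $j$, and let $\psi$ send
every other variable to the empty word. Also by Step~1, fewer than $d$ of the
words $p_j$ are nonempty. Hence there is a block $B_h$ within which no
nonempty $p_j$ lies. Choose a weighting $\alpha$ that gives the letters of
$B_{h+i}$ weight $(n+1)^i$ for $1\leq i\leq d$.

Let $s$ be a summand of $u$, and put $t'=a\psi(s)b$. This word arises from a
word of $a\varphi(u)b$ by deletions, so $t'\in\Delta$. We claim that
$\alpha(t')<\alpha(t)$. This is clear if $t'$ repeats no letter, because it
omits one. Suppose that $t'$ repeats a letter $x$. As $x$ occurs just once in
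$t$, it must belong to some $p_j$ for which $y_j$ is repeated in $s$. Then
all letters of $p_j$ are repeated in $t'$, so by Lemma~\ref{lem:count} they
lie in the block of $x$. That block is therefore $B_{h+i}$ with $1\leq i<d$.
By the same lemma, $t'$ has at most $n$ extra occurrences, all from
$B_{h+i}$, and omits a letter of $B_{h+i+1}$. Hence
\[
 \alpha(t')\leq\alpha(t)+n(n+1)^i-(n+1)^{i+1}<\alpha(t).
\]
This proves the claim. Since $t\in a\psi(v)b$, we obtain
$\alpha(a\psi(u)b)<\alpha(t)\leq\alpha(a\psi(v)b)$, contrary to
\eqref{eq:weights}.
\end{proof}

\subsection{Infinite axiomatic rank}

\begin{thm}\label{thm:rank}
Let $n\geq1$. Every variety $\Wvar$ in $[\V(S),\V(\Mat_n(\T))]$ has infinite
axiomatic rank, even when the ai-semiring axioms are taken as given.
\end{thm}
\begin{proof}
Given $r\geq1$, put $d=r+2$. The identities of $\Wvar$ in at most $r$
variables hold in $S$, and hence in the ai-semiring $\Syn(L_{n,d})$ by
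Proposition~\ref{pro:local}. But $\theta_{n,d}$ holds in $\Wvar$ by
Lemma~\ref{lem:valid}, and fails in $\Syn(L_{n,d})$ by \eqref{eq:fails}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $\Mat_n(S)$ and $\UT_n(\overline S)$ are subalgebras of $\Mat_n(\T)$. So
(i) follows from \eqref{eq:chains} and Lemma~\ref{lem:strict}, and (iv)
follows from \eqref{eq:chains} and Theorem~\ref{thm:rank} in dimension $m$.

The matrix with all entries $0$ is the least element of $\Mat_{n+1}(S)$, and
the matrix with all entries $-\infty$ is the least element of
$\UT_{n+1}(\overline S)$. Each equals its own square. Thus (ii) follows from
(i), \eqref{eq:chains} and Theorem~\ref{thm:intervals}, on restricting to
sets of odd primes.

By (ii), each interval in (iii) contains an order-embedded copy of the power
set of a countably infinite set. This power set has a chain and an antichain
of cardinality $2^{\aleph_0}$: take the Dedekind cuts of $\Q$, and the graphs
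of the functions $\N\to\{0,1\}$. Since the set of identities is countable,
no interval has more than $2^{\aleph_0}$ members.
\end{proof}

\section{Coefficient domains and unbounded dimension}\label{sec:domains}

Neither statement below is needed for Theorem~\ref{thm:main}. The first
includes full matrices with negative or infinite entries, for which the
finite basis problem is left undecided in \cite[Remark~9.6]{JY}.

\begin{cor}
If $D$ is a subalgebra of $\T$ containing $S$, then $\V(\Mat_n(D))$ has
infinite axiomatic rank for every $n\geq1$. In particular, $\Mat_n(\T)$ is
nonfinitely based.
\end{cor}
\begin{proof}
We have $\Mat_n(S)\subseteq\Mat_n(D)\subseteq\Mat_n(\T)$, so
\eqref{eq:chains} and Theorem~\ref{thm:rank} apply.
\end{proof}

The second is \cite[Theorem~8.8]{JY}, which we recover without cubic padding.

\begin{cor}
Every variety in $[\V(S),\bigvee_{k\geq1}\Fvar_k]$ has infinite axiomatic
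rank, even when the ai-semiring axioms are taken as given.
\end{cor}
\begin{proof}
Use blocks $B_i=\{x_i\}$ of size one and a variable $z\notin Y$. Let $Q'$ be
the sum, over all $i$, of the words obtained from $w=x_1\cdots x_d$ by
replacing $x_i$ with $x_izx_i$ and $x_{i+1}$ with $z$. Then $w\leq Q'$ holds
in every $\Mat_k(S)$. Indeed, given a walk for $w$ with step weights
$c_1,\ldots,c_d$, choose $i$ with $c_i\geq c_{i+1}$. Take the $i$th step
twice, using one $z$ to return to its start, and use the other $z$ for the
$(i+1)$st step. As all entries are nonnegative, the weight does not drop.

Erasing $z$ turns $Q'$ into $Q$, so $Q'\subseteq L_{1,d}$ and $w\leq Q'$
fails in $\Syn(L_{1,d})$. The proof of Theorem~\ref{thm:rank} now applies with
$w\leq Q'$ in place of $\theta_{n,d}$.
\end{proof}

\end{document}
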